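# An Exact Sign Law for Frequency Tuning of 1D Quantum Droplets under Harmonic–Gaussian Confinements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how a central Gaussian spike shifts the collective frequencies of a harmonically trapped one-dimensional quantum droplet. We work in the hydrodynamic limit of the extended Gross–Pitaevskii equation and keep the Lee–Huang–Yang term to all orders. We prove that every dimple raises every collective frequency, and that every barrier which does not split the droplet lowers every one. This holds for all atom numbers, trap strengths and spike widths, and the spike need not be weak. At high density we prove that the breathing frequency decreases strictly with the spike amplitude up to splitting, and we enclose it between closed-form bounds. These bounds replace the fitted linear relation of earlier work. We also prove that the Bogoliubov frequencies of the full equation converge to the hydrodynamic ones. For a modulated spike, a perturbative calculation gives the second harmonic and the first sidebands in closed form.

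## I. Introduction

Quantum droplets (QDs) are self-bound states of Bose mixtures in which mean-field interactions are balanced by the Lee–Huang–Yang (LHY) correction [1–3]. In one dimension they obey a quadratic–cubic extended Gross–Pitaevskii equation (eGPE) [2,4]. Their excitations have been computed in free space [5] and in harmonic traps [6], and the trapped high-density profile has been described [7].

Jogania, Das, Nath and Bera [8] added a Gaussian spike of amplitude $C$ to the trap. Using a Gaussian ansatz and simulations, they found that the breathing frequency rises as the spike is turned from a barrier into a dimple. For one parameter set they fitted $f=0.1562-2.38\times10^{-4}C$, and under modulation they observed harmonics and sidebands. Kaur and Suthar [9] have since computed Bogoliubov spectra for a two-component droplet in the same geometry.

For cubic condensates, the hydrodynamic theory goes back to Stringari [10]. Capuzzi and Hernández [11] solved it for a piecewise parabolic double well and found that the frequencies fall as the barrier grows. Shifts due to weak defects have been calculated by sum rules and perturbation theory [12], and the hydrodynamic limit in a harmonic trap was analyzed by Gallo and Pelinovsky [13]. To our knowledge, no earlier work establishes the direction of the shift for a droplet with a spike of arbitrary strength and width.

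In this work we establish it for all modes, with no ansatz for the profile or the mode function. The proof combines two monotonicity properties. At fixed radius, a deeper well has higher frequencies. In a harmonic trap, the LHY term makes every compressional frequency fall with the atom number. We then derive a quantitative frequency–amplitude relation at high density and connect both results to the full eGPE.

Section II sets up the model. Section III treats stationary and modulated spikes. Section IV relates the results to the Bogoliubov spectrum, and Sec. V concludes. Two longer proofs are given in the appendices.

## II. Theoretical model and dynamical equations

We write the eGPE as

$$
i\varepsilon\psi_t=-\frac{\varepsilon^2}{2}\psi_{xx}+|\psi|^2\psi-g|\psi|\psi+V\psi,\qquad \int|\psi|^2dx=N, \tag{1}
$$

$$
V(x)=\tfrac12\gamma^2x^2+C\,G(x),\qquad G(x)=e^{-x^2/2\sigma^2}. \tag{2}
$$

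The usual dimensionless equation has $\varepsilon=g=1$. Two rescalings of it make $\varepsilon$ small.

- **Large droplets in weak traps.** Measuring $x$ and $t$ in units of $1/\gamma$ gives $\varepsilon=\gamma$ and $g=1$. The rescaled atom number $\gamma N$ covers the crossover from flat-top to parabolic profiles.
- **Dense clouds.** Measuring $x$ and $\psi$ in units of $L$ gives $\varepsilon=L^{-2}$ and $g=L^{-1}$. For the parameters of Ref. [8], the cloud radius is $L\approx27$.

We call $\varepsilon\to0$ the *hydrodynamic limit*. Within it, $g=0$ is the *high-density limit*.

The energy density, enthalpy, pressure and sound speed at density $n$ are

$$
e=\tfrac12n^2-\tfrac23gn^{3/2},\quad h=n-g\sqrt n,\quad P=\tfrac12n^2-\tfrac13gn^{3/2},\quad c^2=n-\tfrac12g\sqrt n .
$$

The hydrodynamic ground state minimizes $e(n)+(V-\mu)n$ at each point. Put $H(x)=\mu+2g^2/9-V(x)$. Since $e+2g^2n/9=\frac12n(\sqrt n-2g/3)^2$, the minimizer vanishes where $H<0$. Where $H>0$ it equals

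$$
n=\nu(H)=(y+g/2)^2,\qquad y=\sqrt{H+g^2/36}. \tag{3}
$$

At the edge the density jumps from $n_s=4g^2/9$ to zero, and $P(n_s)=0$. We shall use

$$
\nu'=1+\frac{g}{2y}>0,\qquad \nu''=-\frac{g}{4y^3}\le0,\qquad c^2=\frac{\nu}{\nu'}=y\Big(y+\frac g2\Big). \tag{4}
$$

Primes on $\nu$ denote derivatives in $H$. On functions of position they denote derivatives in $x$.

Raising $C$ by $\delta$ raises $V$ by less than $\delta$ at every $x\ne0$. At fixed $N$ it therefore raises $\mu$ by less than $\delta$, so $H(0)$ decreases strictly with $C$. For $C\le\gamma^2\sigma^2$ the potential is a single well and $H(0)>0$. For large $C$ we have $H(0)<0$, since otherwise $N\ge\int(C-V)_+dx$ would be unbounded.

Hence $H(0)$ vanishes at a unique *splitting threshold* $C_*>\gamma^2\sigma^2$. For all $C<C_*$ the droplet fills one interval $(-R,R)$, with $H=V(R)-V(x)$ and $V'(R)>0$.

A small displacement $u(x)\cos\Omega t$ of the fluid obeys

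$$
-(nc^2u')'+nV''u=\Omega^2nu,\qquad nc^2u'\big|_{\pm R}=0. \tag{5}
$$

The boundary condition keeps the pressure on the moving surface at zero. Using $c^2n'=-nV'$, the associated quadratic form is

$$
Q_0[u]=\int(nc^2u'^2+nV''u^2)\,dx=\int\frac{[(nu)']^2}{\nu'}dx+n_sV'(R)\big[u(R)^2+u(-R)^2\big].
$$

It is positive, and the spectrum is $0<\Omega_1<\Omega_2<\cdots$. The dipole mode is $\Omega_1$. The breathing mode is $\Omega_2=2\pi f$.

The enthalpy fluctuation $\phi=V'u-c^2u'=-(nu)'/\nu'$ satisfies $\phi'=\Omega^2u$ by Eq. (5). Therefore $-(n\phi')'=\Omega^2\nu'\phi$, and for $g>0$ the edge condition is $V'\phi'=\Omega^2\phi$. Conversely, $u=\phi'/\Omega^2$ recovers Eq. (5). The numbers $0,\Omega_1^2,\Omega_2^2,\dots$ are thus the min–max values of

$$
\frac{\int\nu(H)\,\phi'^2dx}{M[\phi]},\qquad M[\phi]=\int\nu'(H)\,\phi^2dx+\frac{n_s}{V'(R)}\big[\phi(R)^2+\phi(-R)^2\big]. \tag{6}
$$

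For $g=C=0$, the eigenfunctions are the Legendre polynomials $\mathcal P_k(x/R)$, and $\Omega_k^2=\gamma^2k(k+1)/2$ for every $N$ [10,11].

## III. Dynamics of quantum droplets under Gaussian spike potentials

We consider three cases:

- **Case A:** a barrier, $0<C<C_*$.
- **Case B:** a dimple, $C<0$.
- **Case C:** a modulated spike, $C(t)=C_0(1+\alpha\cos qt)$.

### A. Stationary spike potentials: Cases (A) and (B)

**Theorem 1 (sign law).** *For all $g\ge0$, all $N,\gamma,\sigma>0$ and every $k\ge1$, the hydrodynamic frequencies at fixed $N$ satisfy*

$$
\Omega_k(C)<\Omega_k(0)\quad\text{for }0<C<C_*,\qquad\qquad \Omega_k(C)>\Omega_k(0)\quad\text{for }C<0. \tag{7}
$$

The proof uses two lemmas.

**Lemma 1.** *If two droplets have the same radius and $H_1>H_2$ on $(-R,R)$, then $\Omega_k[H_1]>\Omega_k[H_2]$ for all $k\ge1$.*

*Proof.* Both profiles vanish at $\pm R$, so $V_1'(R)\ge V_2'(R)$. By Eq. (4), $\nu$ is increasing and $\nu'$ is nonincreasing. Replacing $H_2$ by $H_1$ therefore strictly increases the numerator of (6) for nonconstant $\phi$, and does not increase $M$. The min–max principle gives the claim. ∎

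**Lemma 2.** *For $C=0$ and $g>0$, $\Omega_1=\gamma$, and every $\Omega_k$ with $k\ge2$ decreases strictly with $N$.*

*Proof.* Rescaling $x$ and $\sqrt n$ by $g$, we may set $g=1$. Label the fluid by the mass fraction $\zeta=N^{-1}\int_0^xn\,dx\in[-\frac12,\frac12]$. By Eq. (5), the numbers $\Omega_k^2-\gamma^2$ are the min–max values of

$$
\int\frac{n^2c^2}{N^2}\,u_\zeta^2\,d\zeta\Big/\int u^2d\zeta .
$$

The lowest is zero. It suffices to show that $n^2c^2/N^2$ decreases strictly with $N$ at each fixed $\zeta$.

Hydrostatic balance, $P'=-n\gamma^2x$, becomes $P_{\zeta\zeta}=-\gamma^2N^2/n$ with $P(\pm\frac12)=0$. Let $w=N\partial_NP$ at fixed $\zeta$. Differentiate in $N$, use $dP/dn=c^2$, and return to the variable $x$. This gives

$$
\mathcal Lw\equiv-\frac1{\gamma^2}\Big(\frac{w'}n\Big)'+\frac{w}{nc^2}=2,\qquad w(\pm R)=0. \tag{8}
$$

Since $d\ln(n^2c^2)/d\ln n=3+1/(4y)$,

$$
N\partial_N\ln\frac{n^2c^2}{N^2}=\frac{Y}{4y}\,\frac{w}{nc^2}-2,\qquad Y=12y+1 .
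$$

We must therefore show that $w<\bar w$, where

$$
\bar w=\frac{8y\,nc^2}{Y}=\frac{8y^2(y+\frac12)^3}{Y}.
$$

Using $dy/dH=1/(2y)$, we find

$$
\Lambda\equiv\frac1n\frac{d\bar w}{dH}=\frac{4(48y^2+11y+1)}{Y^2}=\frac43+\frac1Y+\frac5{3Y^2}.
$$

Since $H'=-\gamma^2x$, we have $-\bar w'/(\gamma^2n)=x\Lambda$. Also $x\Lambda'\ge0$, because $Y$ decreases with $|x|$. Hence

$$
\mathcal L\bar w=\Lambda+x\Lambda'+\frac23\Big(1-\frac1Y\Big)\ge2+\frac1{3Y}+\frac5{3Y^2}>2 .
$$

As $\bar w(\pm R)>0$, the maximum principle for Eq. (8) gives $w<\bar w$. ∎

*Proof of Theorem 1.* Let $R$ be the radius of the droplet with the spike. Compare it with the spike-free droplet of the same radius, which has $H_0=\gamma^2(R^2-x^2)/2$ and some atom number $N'$. Then

$$
H=H_0-C\,[G(x)-G(R)].
$$

For a barrier, $H<H_0$, so $N<N'$. Lemmas 1 and 2 give

$$
\Omega_k(C,N)<\Omega_k(0,N')\le\Omega_k(0,N).
$$

For $g=0$ the last step is an equality. For a dimple, all the inequalities are reversed. ∎

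The proof applies to any smooth even spike that decreases strictly with $|x|$, provided the droplet fills one interval and $V'(R)>0$.

The same two steps give the exact coefficient of the linear law. We first vary $C$ at fixed $R$ in (6), and then restore the atom number. With $\hat G=G-G(R)$ and all quantities taken at $C=0$,

$$
\frac{d\Omega_k^2}{dC}=-\frac1M\left[\int\hat G\,\big(\nu'\phi'^2-\Omega_k^2\nu''\phi^2\big)dx+\frac{2n_s|G'(R)|\,\phi'(R)^2}{\Omega_k^2}\right]+\frac{\partial\Omega_k^2}{\partial N}\int\nu'\hat G\,dx. \tag{9}
$$

By Eq. (4) and Lemma 2, the slope is strictly negative for every mode and all parameters.

### B. Frequency–amplitude relation at high density

We now set $g=0$ and define

$$
\kappa=\frac{C}{\gamma^2\sigma^2},\qquad a=\frac{R^2}{2\sigma^2},\qquad I_\ell(a)=\int_0^1\tau^\ell e^{-a\tau}d\tau .
$$

The argument of $I_\ell$ is $a$ unless shown otherwise. Integration by parts gives

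$$
(\ell+1)I_\ell-aI_{\ell+1}=e^{-a}. \tag{10}
$$

With $s=x/R$, the profile is $H=\gamma^2R^2p(s)$, where

$$
p(s)=\frac12\int_{s^2}^1(1-\kappa e^{-a\tau})\,d\tau .
$$

The numbers $\Omega_k^2/\gamma^2$ are the nonzero eigenvalues of $-\partial_s\,p\,\partial_s$ on $(-1,1)$. The condition $C<C_*$ reads $\kappa I_0<1$. Normalization fixes $a$ through

$$
a^{3/2}\Big[1-\tfrac32\kappa I_{1/2}(a)\Big]=a_0^{3/2},\qquad a_0=\frac{R_0^2}{2\sigma^2},\qquad R_0^3=\frac{3N}{2\gamma^2}. \tag{11}
$$

**Theorem 2.** *Let $g=0$ and fix $N,\gamma,\sigma$.*

*(i) Every $\Omega_k$ decreases strictly with $C$ for $C\le\gamma^2\sigma^2$.*

*(ii) The breathing frequency decreases strictly with $C$ on the whole range $C<C_*$.*

*(iii) Define*

$$
\rho=3-\tfrac{15}2\kappa I_{3/2}(a),\qquad \Delta=\tfrac{45}2\Big[I_{3/2}(2a)-\tfrac52I_{3/2}(a)^2\Big],\qquad \lambda=10\min\{1-\kappa I_0,\ 1-\kappa e^{-a}\}.
$$

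*Then*

$$
\rho-\frac{\kappa^2\Delta}{\lambda-\rho}\ \le\ \frac{\Omega_2^2}{\gamma^2}\ \le\ \rho . \tag{12}
$$

*The upper bound holds for all $C<C_*$. The lower bound holds whenever also $\lambda>\rho$.*

*Proof of (iii).* Write $p=\frac12(1-s^2)-\kappa r$, with $r=\frac12\int_{s^2}^1e^{-a\tau}d\tau$. Restrict the operator to even functions of zero mean, where its lowest eigenvalues are $\Omega_2^2/\gamma^2$ and $\Omega_4^2/\gamma^2$. It maps $\mathcal P_2$ to $3\mathcal P_2+3\kappa(sr)_s$. On $(-1,1)$,

$$
\int\mathcal P_2^2\,ds=\tfrac25,\qquad \int s^2r\,ds=\tfrac13I_{3/2}(a),\qquad \int[(sr)_s]^2ds=\int s^2r_s^2\,ds=I_{3/2}(2a).
$$

So in the normalized state $\mathcal P_2$ the operator has mean $\rho$ and variance $\kappa^2\Delta$. The mean gives the upper bound.

The ratio $2p/(1-s^2)$ is an average of $1-\kappa e^{-a\tau}$ over $s^2<\tau<1$, and is at least $\lambda/10$. Comparison with the Legendre spectrum gives $\Omega_4^2/\gamma^2\ge\lambda$. Temple's inequality [14] states that if the rest of the spectrum is at least $\lambda>\rho$, then the lowest eigenvalue is at least $\rho-\text{variance}/(\lambda-\rho)$. This is the lower bound.

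*Proof of (i).* Differentiating Eq. (11) gives

$$
\theta\equiv\kappa\frac{da}{d\kappa}=\frac{\kappa aI_{1/2}}{1-\kappa e^{-a}} .
$$

The Hellmann–Feynman formula then gives

$$
\frac{d}{d\kappa}\frac{\Omega_k^2}{\gamma^2}=-\frac{\int\Xi\,\phi_s^2\,ds}{2\int\phi^2ds},\qquad \Xi(s)=\int_{s^2}^1(1-\theta\tau)e^{-a\tau}d\tau. \tag{13}
$$

For $\kappa\le0$ we have $\theta\le0$. For $0<\kappa\le1$ we have $\theta\le I_{1/2}/I_0<1$. In both cases $\Xi>0$ on $(-1,1)$, and the derivative is negative.

*Proof of (ii).* Only $\kappa>0$ with $\theta>1$ remains. We first show that the breathing displacement is largest, relative to $x$, at the center.

Write $u=xv(x)$. By Sturm's theorem we can take $v>0$. Equation (5) becomes

$$
-(H^2x^2v')'=Hx^2(\Omega_2^2-U)\,v,\qquad U=\frac{2V'}x+V''=\gamma^2\Big[3-\kappa\Big(3-\frac{x^2}{\sigma^2}\Big)G\Big].
$$

The function $U$ increases for $0<x<\sqrt3\sigma$ and is at least $3\gamma^2$ beyond. By Theorem 1, $\Omega_2^2<3\gamma^2$. So the right-hand side changes sign at most once on $(0,R)$, from positive to negative. Since $H^2x^2v'$ vanishes at both ends, $v$ is decreasing.

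Next, $\Xi$ decreases for $s^2<1/\theta$ and then increases to $\Xi(1)=0$. The condition $\kappa<1/I_0$ and Eq. (10) give $\theta<I_{1/2}/I_1$. In Appendix A we prove

$$
I_{1/2}I_{5/2}<I_1I_{3/2}\qquad(a>0). \tag{14}
$$

It follows that

$$
\int_0^1s^2\Xi\,ds=\tfrac13\big(I_{3/2}-\theta I_{5/2}\big)>0 .
$$

Thus $\Xi$ changes sign exactly once on $(0,1)$, from positive to negative, at some point $s_0$. Since $v$ is positive and decreasing,

$$
\int_0^1s^2v^2\,\Xi\,ds\ge v(s_0)^2\int_0^1s^2\Xi\,ds>0 .
$$

As $\phi_s\propto sv$, the derivative (13) is negative. ∎

The two bounds in (12) agree to first order in $C$. The linear law is therefore

$$
f(C)=\frac{\sqrt3\,\gamma}{2\pi}-\frac{5\sqrt3\,I_{3/2}(a_0)}{8\pi\gamma\sigma^2}\,C+O(C^2), \tag{15}
$$

where

$$
I_{3/2}(a)=\frac{3\sqrt\pi\,\mathrm{erf}\sqrt a-2\sqrt a\,(3+2a)\,e^{-a}}{4a^{5/2}} .
$$

Take $N=4000$, $\gamma=0.55$ and $\sigma=10.5$ as in Ref. [8], with unit nonlinear coefficients. Then $a_0\approx3.32$, and Eq. (15) gives $f\approx0.1516-2.8\times10^{-4}C$. For $C=-15,0,15$, Eq. (12) gives $f\approx0.156,\ 0.152,\ 0.148$, with the two bounds about $10^{-4}$ apart at $C=\pm15$.

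These values are close to the variational values $0.160,\ 0.156,\ 0.151$ of Ref. [8]. The simulations reported there show a slope about ten times larger. Their initial state is not specified, so we cannot compare them with a small-amplitude theory.

### C. Time-modulated spike potential: Case (C)

This subsection is a formal expansion in $C_0$ within $g=0$ hydrodynamics. We do not estimate its remainder at long times, and the theorems do not depend on it.

The position $X(x,t)$ of the fluid element labeled by $x$ satisfies

$$
X_{tt}+\gamma^2X+\frac1{X_x}\partial_x\frac{H_0}{X_x}=-C(t)\,G'(X),\qquad H_0=\tfrac12\gamma^2(R_0^2-x^2).
$$

Without the spike there is an exact scaling solution $X=b(t)x$, with $\ddot b+\gamma^2b=\gamma^2/b^2$ [15]. Put $X=bx+\chi$. To first order in $C_0$,

$$
\chi_{tt}+\gamma^2\chi-\frac{(H_0^2\chi')'}{b^3H_0}=-C(t)\,G'(bx).
$$

Multiply by $xH_0$ and integrate. The projection $\beta=\int xH_0\chi\,dx\big/\int x^2H_0\,dx$ then obeys the closed equation

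$$
\ddot\beta+\gamma^2(1+2/b^3)\beta=C(t)\Phi(b),\qquad \Phi(b)=\frac{15b}{4\sigma^2}\Big[I_{1/2}(a_0b^2)-I_{3/2}(a_0b^2)\Big].
$$

At this order the other components of $\chi$ do not enter the RMS size, which is $x_{\rm rms}=R_0B/\sqrt5$ with $B=b+\beta$. Hence, at any breathing amplitude,

$$
\ddot B+\gamma^2B-\frac{\gamma^2}{B^2}=C(t)\,\Phi(B)+O(C_0^2). \tag{16}
$$

Let $\Omega=\sqrt3\gamma$ and $\xi=B-1$. For small $\xi$,

$$
\ddot\xi+\Omega^2\xi=\Omega^2\xi^2+C(t)\big[\Phi(1)+\Phi'(1)\xi\big]+\cdots .
$$

Equation (10) gives $\Phi'(1)+2\Phi(1)=15I_{3/2}(a_0)/(2\sigma^2)$. The static part of the spike therefore shifts the frequency exactly as in Eq. (15).

Start from $\xi=A\cos\Omega t$, with $q\ne0,\Omega,2\Omega$, and iterate once. The cosine amplitudes of the generated lines are

$$
A_q=\frac{\alpha C_0\Phi(1)}{\Omega^2-q^2},\qquad A_{2\Omega}=-\frac{A^2}6,
$$

$$
A_{\Omega\pm q}=\mp\frac{15\alpha C_0A}{4\sigma^2q\,(2\Omega\pm q)}\;\frac{\Omega^2I_{3/2}+q^2(I_{1/2}-2I_{3/2})}{\Omega^2-q^2}, \tag{17}
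$$

with $I_\ell=I_\ell(a_0)$. The ratio of the upper to the lower sideband is $-(2\Omega-q)/(2\Omega+q)$, whatever the spike. For a spike wide enough that $2I_{3/2}>I_{1/2}$, both sidebands vanish at this order when $q^2=\Omega^2I_{3/2}/(2I_{3/2}-I_{1/2})$.

## IV. Comparison with the full Bogoliubov spectrum

Let $\psi_\varepsilon=\sqrt{n_\varepsilon}>0$ be a ground state of Eq. (1), and let $\Omega_{k,\varepsilon}$ be its Bogoliubov frequencies, with the phase mode omitted. We write $n$ for $n_\varepsilon$ in this section.

Displacing the fluid by $u$ gives the kinetic energy $\frac12\int n\dot u^2dx$. With $j=1+u'$, the remaining energy is

$$
\int\Big[nV(x+u)+j\,e(n/j)+\frac{\varepsilon^2n}{8j^2}\Big((\ln n)'-\frac{u''}j\Big)^2\Big]dx .
$$

Its second-order part is $\frac12Q_\varepsilon[u]$, where

$$
Q_\varepsilon[u]=\int\Big[\frac{\varepsilon^2}4nu''^2+K_\varepsilon u'^2+nV''u^2\Big]dx,\qquad K_\varepsilon=nc^2+3T,\qquad T=-\frac{\varepsilon^2}4n(\ln n)''. \tag{18}
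$$

Every number-conserving density fluctuation has the form $-(nu)'$. So the $\Omega_{k,\varepsilon}^2$ are the min–max values of $Q_\varepsilon[u]/\int nu^2dx$ over smooth, compactly supported $u$.

The stationary eGPE has the first integral

$$
\Pi_\varepsilon(x)\equiv\int_x^\infty nV'dx=\frac{\varepsilon^2}2\psi_\varepsilon'^2-e(n)-(V-\mu_\varepsilon)n=P(n)+T. \tag{19}
$$

This removes all derivatives from the coefficient $K_\varepsilon$:

$$
K_\varepsilon=3\Pi_\varepsilon-\tfrac12n^2+\tfrac12gn^{3/2}. \tag{20}
$$

**Theorem 3.** *Fix $N,\gamma,\sigma>0$, $g\ge0$ and $C<C_*$. Let $\varepsilon\to0$, with the LHY coefficient in Eq. (1) equal to any $g_\varepsilon\ge0$ that tends to $g$. Then $\Omega_{k,\varepsilon}\to\Omega_k$ for every $k\ge1$.*

The proof is in Appendix B. The theorem covers both rescalings of Sec. II. In particular, for each $k$ and each nonzero $C<C_*$, the sign law (7) holds for the full eGPE once $\varepsilon$ is small enough.

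## V. Conclusion

We have proved that, in the hydrodynamic limit with the full LHY equation of state, a Gaussian dimple raises every collective frequency of a 1D QD and a barrier below the splitting threshold lowers every one. This extends the trend found in Ref. [8] for one mode and one parameter set to all modes and all parameters. At high density the breathing frequency is strictly monotone up to splitting, and Eqs. (12) and (15) give its dependence on the spike without fitting. Equation (17) gives the leading mixing lines.

Two questions remain open. For $g>0$ we have proved the sign law and the negative slope at $C=0$, but not monotonicity between two arbitrary amplitudes of the same sign. Theorem 3 also gives no rate of convergence, so our results do not cover small droplets dominated by quantum pressure.

## Appendix A: Proof of inequality (14)

Let $\Psi(a)=a^5(I_1I_{3/2}-I_{1/2}I_{5/2})$, so that $\Psi(0)=0$. Put

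$$
F_\ell=e^aI_\ell=\sum_{k\ge0}\frac{a^k}{(\ell+1)(\ell+2)\cdots(\ell+k+1)} .
$$

Since $(a^{\ell+1}I_\ell)'=a^\ell e^{-a}$,

$$
\Psi'(a)=a^4e^{-2a}\Big[\tfrac12F_1F_{3/2}+F_1+F_{3/2}-F_{1/2}-F_{5/2}\Big].
$$

We show that every Taylor coefficient of the bracket is positive. Set $J=k+\frac52$. Dividing the $k$th coefficient by that of $F_{3/2}$ gives

$$
d_k=\frac12\sum_{i=0}^k\frac{J(J-1)\cdots(J-i+1)}{(i+2)!}+\prod_{i=1}^{k+1}\frac{i+3/2}{i+1}+\frac{k+1}{J+1}-\frac{2J}3 .
$$

Direct evaluation gives $d_0=5/42$, $d_1=1/9$ and $d_2=49/352$.

For $k\ge3$, the $i=0$ term of the sum, the product and the fraction $(k+1)/(J+1)$ add up to more than $2.66$. This holds at $k=3$, and the total increases with $k$. Keeping also the terms $i=1,2,3$,

$$
240\,d_k>J^3+2J^2-143J+638.4\ge9.75J+4.65>0 .
$$

The middle step bounds the convex function $J^3+2J^2$ by its tangent at $J=6.5$. Hence $\Psi'>0$, and (14) follows. ∎

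## Appendix B: Proof of Theorem 3

Write $n_0$ for the hydrodynamic density, extended by zero outside $(-R,R)$. We treat the right edge, and the left edge is handled in the same way.

*Step 1: convergence of the density.* Let $W(x,n)=e(n)+(V-\mu)n$, with the limiting $g$ and $\mu$. Set

$$
D(x,n)=W(x,n)-W(x,n_0(x))\ge0 .
$$

For $x\ne\pm R$, $D$ vanishes only at $n=n_0(x)$. Outside a bounded set of $(x,n)$ it dominates a multiple of $n^2+x^2n$.

Use as a trial state $\sqrt{n_0}$, smoothed over a length $\sqrt\varepsilon$ at the edges and renormalized. This gives

$$
\frac{\varepsilon^2}{2}\int\psi_\varepsilon'^2dx+\int D(x,n_\varepsilon)\,dx\to0 .
$$

Hence $n_\varepsilon\to n_0$ in $L^2$ and in $L^1((1+x^2)dx)$. Multiplying the stationary equation by $\psi_\varepsilon$ and integrating gives $\mu_\varepsilon\to\mu$. Also $\Pi_\varepsilon\to P(n_0)=-W(x,n_0)$ uniformly. By Eq. (20), $K_\varepsilon\to K_0=n_0c^2(n_0)$ locally in $L^1$.

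At critical points of $\psi_\varepsilon$ in a compact subinterval of $(-R,R)$, Eq. (19) gives $D(x,n_\varepsilon)\to0$. So $n_\varepsilon-n_0\to0$ uniformly on these points.

Suppose $n_\varepsilon$ deviated from $n_0$ by a fixed amount somewhere in such an interval. By $L^1$ convergence it would be close to $n_0$ at nearby points on both sides. There would then be a critical point between them with a comparable deviation, which is impossible. Thus $n_\varepsilon\to n_0$ and $K_\varepsilon\to K_0>0$ locally uniformly in $(-R,R)$.

*Step 2: the tail.* In this step and the next, $n=n_\varepsilon$ and the equation of state is evaluated at $g_\varepsilon$. Choose $\delta_0>0$ such that $V'\ge v_0>0$ for $x\ge R-2\delta_0$. Put $S=V+h(n)-\mu_\varepsilon$, so that $\varepsilon^2\psi_\varepsilon''=2S\psi_\varepsilon$.

Suppose that $\psi_\varepsilon'=0$ and $S\ge0$ at a point of this region. Equation (19) gives $0<\Pi_\varepsilon=P-nS\le P$. So $n>n_s$, where $h$ is increasing. Then $S$ and $\psi_\varepsilon$ both increase from that point on, contradicting decay.

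All critical points in the region are therefore strict maxima. By Step 1, $\psi_\varepsilon$ decreases somewhere in $(R-2\delta_0,R-\delta_0)$, and hence on all of $[R-\delta_0,\infty)$.

Fix $0<\delta<\delta_0$. Monotonicity and $L^1$ convergence give $n\to0$ uniformly on $x\ge R+\delta$. There $S$ is bounded below by a positive constant, so $\psi_\varepsilon$ decays at a rate of order at least $1/\varepsilon$. For small $\varepsilon$,

$$
m(x)\equiv\int_x^\infty n\,dx\le3\delta\,n(x)\qquad(x\ge R-\delta). \tag{B1}
$$

*Step 3: $K_\varepsilon\ge\Pi_\varepsilon$ on $[R-\delta_0,\infty)$ for small $\varepsilon$.* Let

$$
z=K_\varepsilon-\Pi_\varepsilon=2\Pi_\varepsilon-\tfrac12n^2+\tfrac12g_\varepsilon n^{3/2}.
$$

It is positive at $R-\delta_0$ by Step 1, and it tends to zero at infinity. Suppose it has a negative minimum. There $\sqrt n>g_\varepsilon$ and $T=\Pi_\varepsilon-P<-n^2/6$. By Eq. (18),

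$$
n''>\frac{n'^2}n+\frac{2n^2}{3\varepsilon^2}.
$$

Now $z'=-n(2V'+\eta n')$, where $\eta=1-3g_\varepsilon/(4\sqrt n)$. At the minimum, $\eta\in(\frac14,1]$ and $d\eta/dn\ge0$. The conditions $z'=0$ and $z''\ge0$ give $|n'|\ge2v_0$ and $n''\le8\sup|V''|$. Thus

$$
\frac{4v_0^2}n+\frac{2n^2}{3\varepsilon^2}<8\sup|V''| .
$$

For small $\varepsilon$ this fails for every $n>0$, which proves the claim.

Let $\tilde u=u-u(R-\delta)$. Integration by parts on $(R-\delta,\infty)$ gives $\int n\tilde u^2=2\int m\tilde uu'$. Apply the Cauchy–Schwarz inequality, Eq. (B1), and $v_0m\le\Pi_\varepsilon\le K_\varepsilon$:

$$
\int_{R-\delta}^\infty n\tilde u^2dx\le4\int_{R-\delta}^\infty\frac{m^2}nu'^2dx\le\frac{12\delta}{v_0}\int_{R-\delta}^\infty K_\varepsilon u'^2dx. \tag{B2}
$$

*Step 4: min–max.* The first $k$ eigenfunctions of Eq. (5) are smooth up to $\pm R$. Extend them to smooth, compactly supported functions. On their span $Q_\varepsilon\to Q_0$ and the norms converge, by Step 1. Hence $\limsup\Omega_{k,\varepsilon}^2\le\Omega_k^2$.

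For the converse, choose $k$ functions, orthonormal in $L^2(n_\varepsilon dx)$, whose span attains $\Omega_{k,\varepsilon}^2$ up to $o(1)$. Since $V''$ is bounded and $K_\varepsilon\ge0$, each has $\int K_\varepsilon u'^2dx$ bounded. Along a subsequence they converge weakly in $H^1$, and uniformly, on compact subsets of $(-R,R)$.

No norm is lost at the edge. By Eq. (B2), the limiting norm beyond $R-\delta$ is at most a constant times

$$
\delta+\Big(\int_{R-\delta}^Rn_0\,dx\Big)\Big(1+\int_0^{R-\delta}\frac{dx}{K_0}\Big).
$$

For $g>0$ the two factors are $O(\delta)$ and $O(1)$. For $g=0$ they are $O(\delta^2)$ and $O(1/\delta)$. The bound is $O(\delta)$ in both cases.

The limit functions are therefore orthonormal in $L^2(n_0dx)$, and the $V''$ terms converge. Dropping the nonnegative $u''^2$ term and using weak lower semicontinuity gives

$$
Q_0[u]\le\big(\liminf\Omega_{k,\varepsilon}^2\big)\int n_0u^2dx
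$$

on their span, with the subsequence chosen to realize the lower limit. Hence $\Omega_k^2\le\liminf\Omega_{k,\varepsilon}^2$. ∎
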